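\documentclass[reqno,tbtags,a4paper,12pt]{amsart}

\usepackage[in]{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bo}{\mathbf{o}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Vor}{V_{\mathrm{or}}}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{propos}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}

\numberwithin{equation}{section}

\title[Exotic octahedra and the Modified Bellows Conjecture]{A short proof that exotic flexible octahedra violate the Modified Bellows Conjecture}
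\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 2025 Gaifullin disproved the Modified Bellows Conjecture: he showed that an exotic flexible octahedron in the three-dimensional sphere changes its volume, whichever of its vertices are replaced with their antipodes. We give a short proof of this theorem. The octahedron is cut into four tetrahedra around a diagonal. By Schl\"afli's formula, each of them contributes a square root to the derivative of the volume, and the definition of an exotic octahedron prevents one of these roots from cancelling. The proof needs no classification of flexible octahedra, no description of the configuration space, and no formula for the volume.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Flexible octahedra}

Let $\bS^3$ be the unit sphere of the Euclidean space~$\E^4$. All polyhedra in this paper are oriented closed triangulated surfaces in~$\bS^3$ with non-degenerate faces; self-intersections are allowed. A \textit{flex} is a continuous deformation that preserves the edge lengths and is not a rigid motion. An \textit{octahedron} has three pairs of opposite vertices $\{\ba_i,\bb_i\}$, $i=1,2,3$, and each of its eight faces takes one vertex from each pair.

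Flexes of octahedra are described algebraically by a method of Bricard~\cite{Bri97}. Fix the twelve edge lengths and the position of the face~$\ba_1\ba_2\ba_3$. For $\{i,j,k\}=\{1,2,3\}$, the vertex~$\bb_i$ can only rotate about the edge~$\ba_j\ba_k$, so
\begin{equation}\label{eq_circle}
 \bb_i=\bo_i+\cos\varphi_i\cdot\bn_i+\sin\varphi_i\cdot\bm_i .
\end{equation}
Here $\varphi_i$ is the oriented dihedral angle at that edge, the vectors $\bo_i,\bn_i,\bm_i$ are constant, and $\bn_i,\bm_i$ are orthogonal and of the same nonzero length. Put $t_i=\tan(\varphi_i/2)$. Prescribing the lengths of the three edges~$\bb_i\bb_j$ cuts out a real algebraic variety in the space~$(\RP^1)^3$ with coordinates $t_1,t_2,t_3$, called the \textit{configuration space}. Let $\Gamma$ be a one-dimensional irreducible component of it on which no dihedral angle is identically~$0$ or~$\pi$. We write $\R(\Gamma)$ for its function field, $\R(t_i)$ for the subfield generated by~$t_i$, and $|E/F|$ for the degree of a field extension.

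Bricard found three types of flexible octahedra in~$\E^3$. Gaifullin~\cite{Gai14} discovered that the sphere admits a fourth type, which is defined as follows (see condition~(4) in~\cite[Sect.~1.1]{Gai25}).

\begin{defin}\label{defin_exotic}
The curve~$\Gamma$, and the flexible octahedra that move along it, are \textit{exotic} if, for a suitable numbering of the three pairs of vertices,
\begin{equation}\label{eq_exotic}
 \R(t_3)=\R(t_1)\cap\R(t_2),\qquad |\R(\Gamma)/\R(t_i)|=|\R(t_i)/\R(t_3)|=2,\quad i=1,2.
\end{equation}
\end{defin}

\subsection{Modified Bellows Conjecture}

The \textit{oriented volume} $\Vor(P)$ of a polyhedron~$P$ is the integral of the volume form over a $3$-chain with boundary~$P$, for instance over a cone on~$P$. It is well defined modulo~$2\pi^2$, the volume of~$\bS^3$.

In~$\E^3$ the oriented volume does not change under a flex, by Sabitov's solution~\cite{Sab96} of the Bellows Conjecture. The same holds for bounded polyhedra in Lobachevsky spaces of odd dimension~\cite{Gai15a}; even dimensions $n\ge4$ are treated in a recent preprint of Li~\cite{Li26}. In spheres the volume can change, even inside an open hemisphere~\cite{Ale97,Gai15b}. However, a spherical flex remains a flex when a vertex~$\bv$ is replaced with its antipode~$-\bv$, and this suggested a weaker statement.

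\begin{conj}[Modified Bellows Conjecture, \cite{Gai15b}]
Every flexible polyhedron in\/~$\bS^n$, $n\ge3$, has a set of vertices whose replacement with their antipodes makes the oriented volume constant.
\end{conj}

Our purpose is to give a short proof of the theorem that refuted it.

\begin{theorem}[Gaifullin~\cite{Gai25}]\label{thm_main}
The Modified Bellows Conjecture fails for every exotic flexible octahedron in\/~$\bS^3$.
\end{theorem}

As in~\cite{Gai25}, the volume will be shown to vary on every arc of the flex, however short; the precise statement is Theorem~\ref{thm_precise}.

The proof in~\cite{Gai25}, the only earlier one that we know of, has four steps. First, exotic octahedra are identified with an explicit geometric family; this relies on Bricard's classification of flexible spherical quadrilaterals and on the classification results of~\cite{Gai14}. Second, the configuration curve is described and is shown to be smooth. Third, the volume is computed in closed form. Fourth, two of its values are compared and analyticity is invoked. A variant suggested by the referee of that paper \cite[Remark~6.6]{Gai25} replaces the second and fourth steps with a computation involving the derivative of the closed formula.

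Our proof needs none of these steps. Each of the four tetrahedra around the diagonal~$\ba_3\bb_3$ has only one variable edge. Let $y$ be the cosine of its length. The derivative of the volume of such a tetrahedron contains the square root of its Gram determinant, which is a quadratic polynomial in~$y$. These terms can cancel only if each of the four polynomials is proportional to another one. By Cramer's rule, this is incompatible with~\eqref{eq_exotic}. Apart from elementary algebra, we use only Schl\"afli's formula for a tetrahedron.

The idea of grouping the tetrahedra around the axis of a suspension according to the branch points of such square roots is due to Connelly~\cite{Con75,Con78}, who worked in~$\E^3$; see \cite[Sect.~2]{AlCo11} for a summary. Slutskiy~\cite{Slu13} carried Connelly's method over to Lobachevsky space. Schl\"afli's formula was applied to volumes of non-Euclidean flexible polyhedra in~\cite{Gai15a,Gai15b}. The calculation in~\cite{Gai25} also starts from four tetrahedra and the cosine of their common edge, although that edge is the diagonal~$\ba_1\bb_1$. Our contribution is the criterion in Proposition~\ref{propos_volume} and the observation that its hypothesis follows directly from~\eqref{eq_exotic}.

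\subsection{Structure of the paper}
Section~\ref{section_tetra} deals with a single tetrahedron. Section~\ref{section_susp} gives a sufficient condition for a suspension to violate the Modified Bellows Conjecture. In Section~\ref{section_exotic} we check this condition for exotic octahedra. We also check it separately for the explicit family of~\cite{Gai25}, so that both forms of Gaifullin's theorem are obtained without using the equivalence of the two descriptions. Section~\ref{section_conclusion} consists of remarks.

\section{Volume of a tetrahedron with one variable edge}\label{section_tetra}

A \textit{hinge} is a pair of non-degenerate rigid triangles $\bu\bv\ba$ and~$\bu\bv\bb$ in~$\bS^3$ that can rotate about their common side~$\bu\bv$. We denote the length of an edge~$e$ by~$\ell_e$ and put
$$
 y=\langle\ba,\bb\rangle=\cos\ell_{\ba\bb}.
$$
Write $\ba=\ba^{\parallel}+\ba^{\perp}$ and $\bb=\bb^{\parallel}+\bb^{\perp}$, where the first summands lie in the linear span of $\bu$ and~$\bv$, and the second ones are orthogonal to it. The numbers
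$$
 A=\langle\ba^{\parallel},\bb^{\parallel}\rangle,\qquad B=|\ba^{\perp}|\,|\bb^{\perp}|>0
$$
do not change under the rotation. If $\varphi\in[0,\pi]$ is the angle between $\ba^{\perp}$ and~$\bb^{\perp}$, then $y=A+B\cos\varphi$ and $|\det(\bu,\bv,\ba,\bb)|=B\sin\ell_{\bu\bv}\sin\varphi$. Hence
\begin{equation}\label{eq_D}
 \det(\bu,\bv,\ba,\bb)^2=D(y),\qquad\text{where}\quad D(y)=\bigl(B^2-(y-A)^2\bigr)\sin^2\ell_{\bu\bv}.
\end{equation}
We call the interval $I=(A-B,A+B)$ between the two roots of~$D$ the \textit{range} of the hinge. Each $y\in I$ determines a non-degenerate tetrahedron~$\bu\bv\ba\bb$ up to isometry. Let $W(y)$ be its unoriented volume.

We recall \textit{Schl\"afli's formula} (see~\cite{Mil94}): in a smooth family of non-degenerate tetrahedra in~$\bS^3$, the volume~$W$ and the interior dihedral angles~$\psi_e$ at the six edges satisfy
\begin{equation}\label{eq_Schlafli}
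 dW=\frac12\sum_e\ell_e\,d\psi_e .
\end{equation}

\begin{propos}\label{propos_tetra}
Put $\lambda(y)=\arccos y/\sqrt{1-y^2}$. For every hinge there are rational functions $R,S\in\R(y)$, not both zero, such that on its range
$$
 \frac{dW}{dy}=\frac{R+\lambda S}{\sqrt{D}}\,.
$$
\end{propos}

\begin{proof}
Let $e=\bx_1\bx_2$ be any edge of the tetrahedron, and let $\bx_3,\bx_4$ be the other two vertices. Put
$$
 M=\langle\bx_1\wedge\bx_2\wedge\bx_3,\ \bx_1\wedge\bx_2\wedge\bx_4\rangle,\qquad N=D\sin^2\ell_e .
$$
Both are polynomials in~$y$, since $M$ is a minor of the Gram matrix of the vertices, and $\sin^2\ell_e$ is either a constant or $1-y^2$. Let $h$ be the product of the lengths of the components of $\bx_3$ and~$\bx_4$ orthogonal to $\bx_1$ and~$\bx_2$. Then $M=h\sin^2\ell_e\cos\psi_e$ and $\sqrt N=h\sin^2\ell_e\sin\psi_e$. So $\cot\psi_e=M/\sqrt N$, and differentiation gives
$$
 \ell_e\,\frac{d\psi_e}{dy}=\frac{\ell_e}{\sin\ell_e}\cdot\frac{MN'-2M'N}{2(M^2+N)}\cdot\frac1{\sqrt D}\,.
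$$
The first factor equals~$\lambda$ for $e=\ba\bb$ and is constant for the other five edges. The second factor is rational. Thus \eqref{eq_Schlafli} yields an expression of the required form.

The tetrahedron lies in a dihedral wedge of angle~$\varphi$, whose volume is~$\pi\varphi$. Therefore $0<W\le\pi\varphi$ for all $\varphi\in(0,\pi)$. Letting $\varphi\to0$, we see that $W$ is not constant on~$I$. Hence $R$ and~$S$ are not both zero.
\end{proof}

\section{Volume of a flexible suspension}\label{section_susp}

The \textit{suspension} with poles $\ba,\bb$ and equator $\bc_1\ldots\bc_n$ is the polyhedron with faces $\ba\bc_k\bc_{k+1}$ and~$\bb\bc_k\bc_{k+1}$, where $k$ is taken modulo~$n$. The two faces at an equatorial edge~$\bc_k\bc_{k+1}$ form a hinge. We write $I_k$, $D_k$, $W_k$, $R_k$, $S_k$ for the corresponding objects from Section~\ref{section_tetra}. They depend only on the edge lengths, and the variable $y=\langle\ba,\bb\rangle$ is common to all the hinges.

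\begin{defin}
An equatorial edge $\bc_k\bc_{k+1}$ is \textit{unpaired} if $I_k\ne I_j$ for all $j\ne k$.
\end{defin}

\begin{propos}\label{propos_volume}
Suppose that a suspension in\/~$\bS^3$ has an unpaired edge. Then its oriented volume is nonconstant along every flex along which $y$ is nonconstant.
\end{propos}

\begin{proof}
Let $\bc_1\bc_2$ be unpaired. Restrict the flex to a parameter interval on which $y$ is still nonconstant but avoids the finitely many endpoints of the ranges. On this interval the determinants $\det(\ba,\bb,\bc_k,\bc_{k+1})$ do not vanish, so they have constant signs~$\varepsilon_k$. The suspension, suitably oriented, is the boundary of the sum of the oriented tetrahedra $\ba\bb\bc_k\bc_{k+1}$. Its oriented volume is therefore $\sum_k\varepsilon_kW_k(y)$ modulo~$2\pi^2$.

Assume that this volume is constant. By continuity, $\sum_k\varepsilon_kW_k$ is then constant on some open interval~$J$. By Proposition~\ref{propos_tetra}, on~$J$ we have
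$$
 X+\lambda Y=0,\qquad\text{where}\quad X=\sum_{k=1}^n\frac{\varepsilon_kR_k}{\sqrt{D_k}},\quad Y=\sum_{k=1}^n\frac{\varepsilon_kS_k}{\sqrt{D_k}}\,.
$$
The functions $X$ and~$Y$ belong to the field $E=\R\bigl(y,\sqrt{D_1},\ldots,\sqrt{D_n}\bigr)$, which consists of meromorphic functions on~$J$ and is a finite extension of~$\R(y)$. The function $\arccos y$ has infinitely many branches, so it is not algebraic, and neither is~$\lambda$. Hence $X=Y=0$.

For $k\ne1$, the quotient $D_1/D_k$ has a simple zero, because $I_1\ne I_k$. So it is not a square in~$\R(y)$. The minimal polynomial of $\sqrt{D_1/D_k}$ is thus $T^2-D_1/D_k$, and the trace $\Tr\colon E\to\R(y)$ vanishes on this element. Consequently,
$$
 0=\Tr\bigl(X\sqrt{D_1}\bigr)=|E/\R(y)|\,\varepsilon_1R_1,\qquad
 0=\Tr\bigl(Y\sqrt{D_1}\bigr)=|E/\R(y)|\,\varepsilon_1S_1 .
$$
So $R_1=S_1=0$, contrary to Proposition~\ref{propos_tetra}.
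\end{proof}

\begin{cor}\label{cor_antipode}
In Proposition~\ref{propos_volume}, the volume is also nonconstant after an arbitrary set of vertices has been replaced with their antipodes.
\end{cor}

\begin{proof}
Changing the sign of an equatorial vertex does not affect the linear spans of the equatorial edges, so $y$ and all the ranges stay the same. Changing the sign of a pole turns $y$ into~$-y$ and every~$I_k$ into~$-I_k$. In both cases the hypotheses of Proposition~\ref{propos_volume} persist.
\end{proof}

\section{Unpaired edges of exotic flexible octahedra}\label{section_exotic}

We regard an octahedron as a suspension with poles $\ba_3,\bb_3$, so that $y=\langle\ba_3,\bb_3\rangle$. Its equatorial edges are the four edges~$\bu\bv$ with $\bu\in\{\ba_1,\bb_1\}$ and $\bv\in\{\ba_2,\bb_2\}$.

\begin{propos}\label{propos_exotic}
If\/ $\Gamma$ is exotic, then $y$ takes each value only finitely many times on\/~$\Gamma$, and the edge~$\ba_1\ba_2$ is unpaired.
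\end{propos}

\begin{proof}
The field $\R(\Gamma)$ is finite over~$\R(t_3)$, so $t_3$ is nonconstant on~$\Gamma$. Since $y=A+B(1-t_3^2)/(1+t_3^2)$ with $B>0$, the function~$y$ is nonconstant too. The first assertion follows because $\Gamma$ is an irreducible curve.

The vertices~$\ba_i$ are fixed, and by~\eqref{eq_circle} the coordinates of~$\bb_i$ generate the field $\R(\cos\varphi_i,\sin\varphi_i)=\R(t_i)$. For an equatorial edge~$\bu\bv$, put
$$
 \Delta_{\bu\bv}=\det(\bu,\bv,\ba_3,\bb_3)\in\R(\Gamma).
$$
By~\eqref{eq_D} and the first assertion, none of these functions is zero. Clearly, $\Delta_{\ba_1\ba_2}\in\R(t_3)$.

Assume that another edge~$\bu\bv$ has the same range as~$\ba_1\ba_2$. By~\eqref{eq_D}, we have $\Delta_{\bu\bv}^2=c^2\Delta_{\ba_1\ba_2}^2$ for a real constant~$c$. Since $\R(\Gamma)$ is a field, $\Delta_{\bu\bv}=\pm c\Delta_{\ba_1\ba_2}\in\R(t_3)$. Now $\bu=\bb_1$ or $\bv=\bb_2$, and as \eqref{eq_exotic} is symmetric in the indices $1$ and~$2$, we may assume that $\bv=\bb_2$. Then $\bx=\bb_2$ solves the linear system
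\begin{gather*}
 \langle\bx,\bu\rangle=\cos\ell_{\bb_2\bu},\qquad
 \langle\bx,\ba_3\rangle=\cos\ell_{\bb_2\ba_3},\qquad
 \langle\bx,\bb_3\rangle=\cos\ell_{\bb_2\bb_3},\\
 \det(\bu,\bx,\ba_3,\bb_3)=\Delta_{\bu\bv}.
\end{gather*}
All its coefficients and right-hand sides lie in~$\R(t_1)$, because $\R(t_3)\subset\R(t_1)$. Its matrix is non-degenerate: at a point of~$\Gamma$ where $\Delta_{\bu\bv}\ne0$, the rows are the independent vectors $\bu,\ba_3,\bb_3$ and a nonzero vector orthogonal to them. By Cramer's rule, the coordinates of~$\bb_2$ lie in~$\R(t_1)$. Thus $\R(t_2)=\R(t_1)\cap\R(t_2)=\R(t_3)$, which contradicts $|\R(t_2)/\R(t_3)|=2$.
\end{proof}

We turn to the explicit family of \cite[Sect.~2]{Gai25}. Fix real numbers $p_1,p_2,q_1,q_2$ such that $|p_1|\ne|p_2|$, $|q_1|\ne|q_2|$, and $p_i^2+q_j^2<1$ for all $i,j$. Let $\CC$ be the set of all octahedra with $(\ba_1,\bb_1)=(\bu_1,\bu_2)$ and $(\ba_2,\bb_2)=(\bv_1,\bv_2)$, where
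\begin{equation}\label{eq_family}
\begin{aligned}
 \bu_i&=(\cos\alpha_i,\sin\alpha_i,0,0),&\qquad \cos\alpha_i&=p_i/\cos\theta,\\
 \bv_j&=(0,0,\cos\beta_j,\sin\beta_j),& \cos\beta_j&=q_j/\sin\theta,\\
 \ba_3&=(\cos\theta,0,\sin\theta,0),& \bb_3&=(\cos\theta,0,-\sin\theta,0).
\end{aligned}
\end{equation}
Here $\theta$ runs over the non-degenerate subsegment of~$(0,\pi/2)$ on which $\cos\theta\ge\max|p_i|$ and $\sin\theta\ge\max|q_j|$. The edge lengths are constant on~$\CC$, since
$$
 \langle\bu_i,\bv_j\rangle=0,\qquad
 \langle\bu_i,\ba_3\rangle=\langle\bu_i,\bb_3\rangle=p_i,\qquad
 \langle\bv_j,\ba_3\rangle=-\langle\bv_j,\bb_3\rangle=q_j,
$$
and the faces are non-degenerate, since $p_i^2+q_j^2<1$.

\begin{propos}\label{propos_family}
The function $y$ takes each value only finitely many times on~$\CC$, and all four equatorial edges are unpaired.
\end{propos}

\begin{proof}
We have $y=\cos2\theta$, and $\theta$ determines the octahedron up to the signs of $\alpha_i$ and~$\beta_j$. The projections of the poles to the span of $\bu_i$ and~$\bv_j$ are $p_i\bu_i\pm q_j\bv_j$. So the hinge at~$\bu_i\bv_j$ has $A=p_i^2-q_j^2$ and $B=1-p_i^2-q_j^2$, and its range is $(2p_i^2-1,\,1-2q_j^2)$. These four intervals are distinct.
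\end{proof}

In both settings there is an unpaired edge, and $y$ cannot be constant along a nonconstant continuous path. Corollary~\ref{cor_antipode} therefore gives the following statement, which contains Theorem~\ref{thm_main} as well as its explicit form \cite[Theorem~6.5]{Gai25}.

\begin{theorem}\label{thm_precise}
Let $P(s)$ be a nonconstant continuous path of octahedra, however short, either in an exotic curve\/~$\Gamma$ or in the family~$\CC$. Choose any set of vertices, and let $P'(s)$ be the result of replacing them with their antipodes. Then $\Vor\bigl(P'(s)\bigr)\in\R/2\pi^2\Z$ is a nonconstant function of~$s$.
\end{theorem}

\section{Conclusion}\label{section_conclusion}

\subsection{Comparison with the Euclidean case}
Consider a suspension in~$\E^3$ that flexes with a varying distance between its poles. Connelly showed that the lengths of the equatorial edges with any given range, taken with suitable signs, add up to zero; see \cite[Sect.~2]{AlCo11}. In particular, no edge is unpaired. Proposition~\ref{propos_family} shows that this pairing can fail in the sphere, and Corollary~\ref{cor_antipode} shows that every such failure is a counterexample to the Modified Bellows Conjecture.

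\subsection{Suspensions with longer equators}
Let the indices $i$ and~$j$ in~\eqref{eq_family} run from~$1$ to any $m\ge2$. Assume that the numbers~$|p_i|$ are distinct, that the numbers~$|q_j|$ are distinct, and that $p_i^2+q_j^2<1$ for all $i,j$. We obtain a flexible suspension with equator $\bu_1\bv_1\ldots\bu_m\bv_m$. By the computation in the proof of Proposition~\ref{propos_family}, all its $2m$ equatorial edges are unpaired, so it also violates the Modified Bellows Conjecture.

\subsection{Higher-dimensional case}
It is conjectured in~\cite{Gai25} that the analogue of Theorem~\ref{thm_main} holds for exotic flexible cross-polytopes in~$\bS^n$ with $n\ge4$. Our argument does not settle this. In those dimensions Schl\"afli's formula for a simplex with one variable edge involves the volumes of all codimension two faces through that edge. These vary from simplex to simplex, whereas in dimension three they reduce to a single length.

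\end{document}
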